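\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Non-Radial Self-Shrinkers]{Non-Radial Self-Shrinkers for the Parabolic Bernoulli Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study backward self-similar solutions of the parabolic Bernoulli problem, a free boundary model for premixed flames. They describe how an unburnt region disappears, and all previously known examples with compact free boundary are radial. We prove that radial symmetry can fail, already in the plane. For every large integer $N$ we construct a self-shrinker supported on a bounded planar domain with exactly $N$ holes, and another one supported on the exterior of $N$ holes. In particular, there are infinitely many extinction profiles, with no bound on their topology or diameter. In every sufficiently large dimension we also construct compactly supported non-radial self-shrinkers with connected free boundary.
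\end{abstract}

\maketitle

\section{Introduction}

In the limit of high activation energy, an equidiffusional premixed flame is governed by the parabolic Bernoulli problem
\begin{equation}\label{eq:main}
\begin{cases}
u_t-\Delta u=0 & \text{ in } \{u>0\},\\
|\nabla u|=1 & \text{ on } \partial\{u>0\}.
\end{cases}
\end{equation}
Here $u\geq 0$ measures how far the temperature is below that of the flame, $\{u>0\}$ is the unburnt region, and its boundary is the flame front; see \cite{CV}. The basic models for singularities of the front are the solutions
$$
u(x,t)=\sqrt{-2t}\;U\big(x/\sqrt{-2t}\,\big),\qquad t<0.
$$
Their profiles solve the overdetermined problem
\begin{equation}\label{eq:profile}
\begin{cases}
\cL U:=\Delta U-y\cdot\nabla U+U=0,\quad U>0 & \text{ in } \Omega\subset\R^n,\\
U=0,\quad |\nabla U|=1 & \text{ on } \partial\Omega.
\end{cases}
\end{equation}
We call $(U,\Omega)$ a \emph{self-shrinker}, and we call it \emph{compact} if $\Omega$ is bounded. In that case the unburnt region contracts to a point. This paper answers the question of whether a compact self-shrinker has to be radial.

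\subsection{Brief history}
Caffarelli and V\'azquez \cite{CV} found a self-shrinker supported on a ball. Galaktionov, Hulshof, and V\'azquez \cite{GHV} analyzed extinction and focusing for radial flames and constructed a profile supported on an annulus. On the line, the compact profile is unique and even \cite{GHV,LMZ}. The stability of the ball was proved by Brauner, Hulshof, and Lunardi \cite{BHL}, and Abrams and Choi \cite{AC} obtained convergence to it for a class of non-radial data.

The role of \eqref{eq:profile} for general solutions comes from the monotonicity formula of Weiss \cite{W1,W2}. Recently, Liu, Munoz, and Zhao \cite{LMZ} proved that every tangent flow at a Type~I singularity is a nontrivial self-shrinker, which leads to the problem of classifying these profiles. They classified the radial ones, showed that the ball and the annulus are isolated, and asked whether the ball is the only compact convex example. To our knowledge, no non-radial self-shrinker with compact free boundary was known in any dimension.

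Related problems point in both directions. The circle is the only closed embedded self-shrinker of the curve shortening flow \cite{AL}. On the other hand, the porous medium equation has non-radial hole-filling solutions \cite{AA}, and Hines, Kolesar, and McGrath \cite{HKM} constructed stationary cones for \eqref{eq:main} in $\R^3$ and $\R^4$ whose links have many holes.

\subsection{Challenges}
Problem \eqref{eq:profile} contains no parameter, and its compact radial solutions are isolated. New solutions must therefore be sought far from the known ones. A hole of radius $\vep$ only carries a flux of order $\vep$, so the solutions that we build from small holes are small. They must nevertheless reach the outer front with slope one. We achieve this by putting that front at a very large radius $R$, where the drift creates a boundary layer.

This choice brings a small divisor. On the $k$th Fourier mode, the linearized Bernoulli condition at the outer front acts approximately as multiplication by $(2-k^2/R^2)/R$. The radius $R$ is dictated by the number of holes, and we have no lower bound for the multiplier when $k$ is close to $\sqrt2R$.

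\subsection{Main results}
We identify $\R^2$ with $\mathbb C$ and use polar coordinates $(r,\theta)$. The constants $a_*\in(0,2)$ and $\rho_*>0$ below are defined in Lemma~\ref{lem:radial}.

\begin{thm}\label{thm:main}
For every sufficiently large integer $N$, there is a compact self-shrinker $(U_N,\Omega_N)$ in $\R^2$ with the following properties:
\begin{enumerate}[$(i)$]
\item (Topology). The domain $\Omega_N$ is connected and invariant under the dihedral group of order $2N$. Its boundary consists of $N+1$ disjoint analytic Jordan curves.
\item (Holes). The inner curves are $e^{2\pi ij/N}(a_N+\vep_N\Sigma_N)$, $0\leq j<N$. As $N\to\infty$, the curve $\Sigma_N$ converges in $C^2$ to the unit circle, and
$$
a_N\to a_*,\qquad N^{-1}\log\vep_N\to-\rho_*.
$$
\item (Outer front). The outer curve is $r=R_N+\eta_N(\theta)$, where
$$
\|\eta_N\|_{C^2}\leq 1/R_N,\qquad N^{-1}\log R_N\to\rho_*/2.
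$$
\end{enumerate}
There is also a self-shrinker whose domain is the exterior of $N$ analytic curves as in $(ii)$. Both profiles satisfy $|\nabla U|\leq1$.
\end{thm}

In large dimensions, symmetry fails even when the free boundary is connected.

\begin{thm}\label{thm:high}
There is $p_0$ such that, for all integers $p_1,p_2\geq p_0$, there is a compact self-shrinker in $\R^{p_1+p_2+2}$ whose free boundary is analytic and diffeomorphic to $S^{p_1}\times S^{p_2}\times S^1$.
\end{thm}

Thus compact non-radial self-shrinkers exist for $n=2$ and for all $n\geq2p_0+2$. In the remaining dimensions $n\geq3$ we only obtain non-compact examples, by taking products of the planar ones with $\R^{n-2}$. None of our domains is convex. They show that the convexity hypothesis in the question of \cite{LMZ} cannot be dropped, but they do not decide that question.

\subsection{Ideas and methodology}
We write $U=W+\Psi$, where $W$ is generated by the holes and $\Psi$ by the outer front. Extended by zero, a solution of \eqref{eq:profile} satisfies $\cL U=\mathcal H^1|_{\partial\Omega}$. Hence $W$ is a single layer potential with known density, and the two conditions on each hole reduce to one equation for its shape. We solve it by centering the holes near the maximum of an averaged Green function (Theorem~\ref{thm:holes}). The idea of balancing many logarithmic singularities on a circle comes from the doubling constructions of Kapouleas \cite{K} and Kapouleas and McGrath \cite{KM}. It was brought to the one-phase problem in \cite{HKM}.

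At the radius $R$, the function $W$ is radial up to an error smaller than every power of $1/R$. We can therefore afford polynomial losses, and we invert all Fourier modes but one. For the remaining mode we show that the reduced equation has a nonzero cubic coefficient (Lemma~\ref{lem:cubic}), using moment identities like those of \cite{AFM} for water waves. The reduced equation then changes sign, whatever the size of its linear coefficient.

The domains in Theorem~\ref{thm:high} are analogues of self-shrinkers of the mean curvature flow found by McGrath \cite{M} and Riedler \cite{R}. We obtain them by recentering the equation and letting the dimension tend to infinity. A one-dimensional limit of this kind is used in \cite{LMZ} to locate the annulus.

\medskip
Section~2 describes the radial solutions and the Green function, and Section~3 collects auxiliary results. We construct the holes in Section~4 and the outer front in Section~5. Theorems~\ref{thm:main} and \ref{thm:high} are proved in Sections~6 and 7.

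\section{Linear theory for the profile equation}

Until the end of Section~6 we work in $\R^2$. Set $\gamma(y)=e^{-|y|^2/2}$. The operator $\cL$ is self-adjoint in $L^2(\gamma)$, and the Hermite polynomials of degree $j$ are its eigenfunctions with eigenvalue $1-j$. It is conjugate to
$$
\cP:=\gamma^{1/2}\cL\gamma^{-1/2}=\Delta+2-|y|^2/4.
$$

\subsection{Separated solutions}
Let $M$ and $\mathsf U$ be the Kummer and Tricomi functions \cite[Chapter~13]{DLMF}. The function $\phi_k(r)\cos k\theta$ is an entire solution of $\cL v=0$, and $Z(r)$ is a solution for $r>0$, where
$$
\phi_k(r)=r^kM\big(\tfrac{k-1}2,k+1,\tfrac{r^2}2\big),\qquad Z(r)=\sqrt2\,\mathsf U\big(-\tfrac12,1,\tfrac{r^2}2\big).
$$
The standard expansions give $Z(0^+)=-\infty$ and, as $r\to\infty$,
\begin{equation}\label{eq:asym}
Z(r)/r\to1,\qquad Z'(r)\to1,\qquad \phi_0'/\phi_0=r-3/r+O(r^{-3}).
\end{equation}
For $0<\mathsf a<\mathsf b$, Euler's integral represents $M(\mathsf a,\mathsf b,\cdot)$ as the moment generating function of a probability measure on $[0,1]$ with mean $\mathsf a/\mathsf b$. Therefore,
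\begin{equation}\label{eq:euler}
\mathsf a/\mathsf b\leq\partial_s\log M(\mathsf a,\mathsf b,s)\leq1\quad\text{ for } s\geq0.
\end{equation}

The series $\phi_0=1-r^2/4-\cdots$ has only negative terms after the first, so $\phi_0$ has a single positive zero $r_0<2$. Let $r_*$ be the largest zero of $Z$. Define the constant $w$ and the function $\rho$ by
$$
w=r\gamma\,(\phi_0Z'-\phi_0'Z),\qquad \rho=\gamma\,\phi_0Z/w.
$$

\begin{lem}\label{lem:radial}
We have $r_*<r_0$ and $w>0$. On $[r_*,r_0]$, the function $\rho$ attains its maximum $\rho_*>0$ at an interior point $a_*$, and $\rho''(a_*)<0$.
\end{lem}

\begin{proof}
If $r_*\geq r_0$, the quadratic form of $\cL$ vanishes on the span of $\phi_0\mathbf 1_{\{r<r_0\}}$ and $Z\mathbf 1_{\{r>r_*\}}$. This is impossible, since the second radial eigenvalue is $-1$. Evaluating $w$ at $r_0$ now gives $w>0$. Thus $\rho$ is positive in $(r_*,r_0)$ and vanishes at the endpoints.

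The logarithmic derivatives $v_1,v_2$ of $\gamma^{1/2}\phi_0$ and $\gamma^{1/2}Z$ solve $v'=-v^2-v/r-(2-r^2/4)$. At $a_*$ we have $v_1+v_2=0$, and so
\[
(\log\rho)''(a_*)=-2v_1(a_*)^2-2(2-a_*^2/4)<0.\qedhere
\]
\end{proof}

\subsection{The Green function}
Let $\cP^{-1}$ denote the inverse of $\cP$ on $(\ker\cP)^\perp$, extended by zero to $\ker\cP$. Let $G/2\pi$ be its integral kernel. Then $G(y,y')=G(y',y)$, and $G$ is invariant when the same rotation or reflection is applied to both variables. Also, $G(\cdot,y')\in L^2(\R^2)$, locally uniformly in $y'$.

\begin{lem}\label{lem:green}
There are entire functions $A,H$ of $(y,y')\in\R^4$ such that
$$
G(y,y')=A(y,y')\log|y-y'|+H(y,y'),\qquad A=1+O(|y-y'|^2).
$$
Moreover, for $r\geq a>0$,
\begin{equation}\label{eq:mean}
\frac1{2\pi}\int_0^{2\pi}G(re^{i\theta},a)\,d\theta=\frac1w(\gamma^{1/2}\phi_0)(a)\,(\gamma^{1/2}Z)(r).
\end{equation}
\end{lem}

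\begin{proof}
By Mehler's formula, the kernel of $e^{t\cP}$ is
$$
\frac{e^{2t}}{4\pi\sinh t}\exp\Big(-\frac{|y-y'|^2}8\coth\frac t2-\frac{|y+y'|^2}8\tanh\frac t2\Big)
=\frac{e^{-s/t}}{4\pi t}\sum_{j\geq0}\Theta_j(y,y')t^j.
$$
Here $s=|y-y'|^2/4$, $\Theta_0=1$, and the series converges for $|t|<\pi$, locally uniformly for complex $y,y'$. We can write
$$
\cP^{-1}=-\int_0^1e^{t\cP}dt+e^{\cP/2}Te^{\cP/2}
$$
with $T$ bounded, and the last operator has an entire kernel. The integral $\int_0^1t^{j-1}e^{-s/t}dt$ equals $-\frac{(-s)^j}{j!}\log s$ plus an entire function which is locally bounded uniformly in $j$. This proves the first claim, with $A=\sum_j\Theta_j(-s)^j/j!$.

The average in \eqref{eq:mean}, taken for all $r>0$, is a radial $L^2$ function. It is regular at the origin, solves $\cP v=0$ for $r\neq a$, and is continuous at $r=a$, where its derivative jumps by $1/a$. These properties give \eqref{eq:mean}.
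\end{proof}

\section{Some useful tools}

\subsection{Notation}
Given $N\geq2$, let $\omega=e^{2\pi i/N}$. A set or a function is \emph{symmetric} if it is invariant under $y\mapsto\omega y$ and $y\mapsto\bar y$. A symmetric function on $\T=\R/2\pi\mathbb Z$ is thus a series in $\cos k\theta$ with $k\in\{0,N,2N,\dots\}$. We write $B_r$ for the disc of radius $r$ about the origin. The letters $c,C$ denote positive constants that are independent of $N$ and $R$ and may change from line to line.

\subsection{Positivity and decay}

\begin{lem}\label{lem:spectrum}
Let $\Omega$ be a connected symmetric open set. On symmetric functions, all Dirichlet eigenvalues of $\cL$ in $\Omega$ other than the principal one are at most $-1$. In particular, a nonzero symmetric solution $U\in H_0^1(\Omega,\gamma)$ of $\cL U=0$ does not vanish in $\Omega$.
\end{lem}

\begin{proof}
The principal eigenfunction is simple and positive, hence symmetric. No nonzero linear function is symmetric, so the second symmetric eigenvalue in $\R^2$ is $-1$. The claim follows from the min-max principle.
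\end{proof}

The zeroth order coefficient of $\cP$ is negative for $r\geq3$. Hence $\cL$ satisfies the comparison principle in $\{r>3\}$, for functions $v$ with $\gamma^{1/2}v\to0$ at infinity. Note also that $\cL r^2=4-r^2\leq-5$ there.

\begin{lem}[Far field]\label{lem:far}
Let $v\in L^2(\{r>2\},\gamma)$ be a symmetric solution of $\cL v=0$, with $|v|\leq1$ on $\partial B_3$. Then $|v|\leq r^2$ for $r\geq3$. If $N$ is large and $v_0$ is the angular mean of $v$, then
$$
|v-v_0|\leq C\big((3/r)^{N/2}+r^2(9/N)^{N/4}\big)\quad\text{ for } r\geq12.
$$
\end{lem}

\begin{proof}
The function $\gamma^{1/2}|v|$ is subharmonic and square integrable in $\{r>3\}$, so it tends to zero. The first bound follows by comparison.

Write $v=\sum_kv_k(r)\cos k\theta$, and let $\cL_k=\partial_{rr}+(\frac1r-r)\partial_r+1-\frac{k^2}{r^2}$. For $k\geq4$,
$$
\cL_kr^{-k/2}=\Big(\frac k2+1-\frac{3k^2}{4r^2}\Big)r^{-k/2},\qquad \cL_kr^2=4-k^2-r^2\leq-k.
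$$
The first expression is nonpositive if $r^2\leq k$, and at most $k^{1-k/4}$ otherwise. Thus $r^{-k/2}+k^{-k/4}r^2$ is a supersolution, and
$$
|v_k(r)|\leq2\cdot3^{k/2}\big(r^{-k/2}+k^{-k/4}r^2\big)\quad\text{ for } r\geq3.
$$
We conclude by summing over $k\geq N$.
\end{proof}

\subsection{Two known results}
For small $h\in C^{2,1/2}(\T)$, let $z_h(\theta)=(1+h(\theta))e^{i\theta}$ and
$$
S[h]f(\theta)=\frac1{2\pi}\int_0^{2\pi}\log|z_h(\theta)-z_h(\theta')|\,f(\theta')\,|\partial_\theta z_h(\theta')|\,d\theta'.
$$

\begin{thm}[Lanza de Cristoforis and Rossi \cite{LR}]\label{thm:LR}
Near $h=0$, the map $h\mapsto S[h]$ is real analytic from $C^{2,1/2}(\T)$ to the space of bounded operators $C^{1,1/2}(\T)\to C^{2,1/2}(\T)$.
\end{thm}

The second result is proved by the hodograph transform, and holds in every dimension.

\begin{thm}[Kinderlehrer and Nirenberg \cite{KN}]\label{thm:KN}
If $\partial\Omega$ is of class $C^1$ and $U\in C^2(\overline\Omega)$ solves \eqref{eq:profile}, then $\partial\Omega$ is analytic.
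\end{thm}

\section{Construction of the holes}

Fix a compact interval $I\subset(r_*,r_0)$, centered at $a_*$, on which $\rho\geq\rho_*/2$. For $a\in I$, define
$$
K_N(y,y')=H(y,y')+\sum_{j=1}^{N-1}G(y,\omega^jy'),\qquad \rho_N(a)=\frac{K_N(a,a)}N,\qquad \vep=e^{-N\rho_N(a)}.
$$
Let $X$ be the space of even functions in $C^{2,1/2}(\T)$, and let $X'$ be the subspace orthogonal to $\cos\theta$. Given a small $h\in X'$, consider the curve $\Gamma=a+\vep z_h(\T)$ and the potential
\begin{equation}\label{eq:W}
W(y)=\frac{\gamma(y)^{-1/2}}{2\pi}\sum_{j=0}^{N-1}\int_\Gamma G(y,\omega^jy')\,\gamma(y')^{1/2}\,d\sigma(y').
\end{equation}
Then $W$ is continuous, symmetric, and belongs to $L^2(\gamma)$. Symmetric measures annihilate $\ker\cP$, so
\begin{equation}\label{eq:LW}
\cL W=\mathcal H^1|_{\bigcup_j\omega^j\Gamma}.
\end{equation}
The influence of the outer front will be represented by an element of
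$$
\cK=\big\{\psi\in C^5(\overline{B_3}):\ \psi \text{ is symmetric and } \|\psi\|_{C^5}\leq e^{-N^2}\big\}.
$$

\begin{thm}\label{thm:holes}
Let $N$ be large. To each $\psi\in\cK$ we can assign $(a,h)\in I\times X'$, with $(a,h)\to(a_*,0)$ uniformly as $N\to\infty$, so that the potential $W[\psi]$ given by \eqref{eq:W} satisfies:
\begin{enumerate}[$(i)$]
\item $W[\psi]+\psi=0$ on the curves $\omega^j\Gamma$. If $\cL\psi=0$, then $W[\psi]+\psi$ is $C^2$ up to these curves from outside, and its derivative along the normal pointing out of the holes is $1$.
\item On $\partial B_3$, we have $|W[\psi]|\leq1$ and $|W[\psi_1]-W[\psi_2]|\leq e^{CN}\|\psi_1-\psi_2\|_{C^5}$.
\item For $r\geq2$, the angular mean of $W[0]$ is $\delta_NZ$, where $\delta_N>0$ and $N^{-1}\log\delta_N\to-\rho_*$.
\end{enumerate}
\end{thm}

The next two lemmas control the position and the shape of the holes, respectively.

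\begin{lem}\label{lem:rhoN}
As $N\to\infty$, we have $\rho_N\to\rho$ in $C^2(I)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:green}, $G(a,ae^{i\theta})=\log|1-e^{i\theta}|+f(a,\theta)$, where $f$ and its derivatives in $a$ are continuous on $I\times\T$, and $f(a,0)=\log a+H(a,a)$. Since $\prod_{j=1}^{N-1}|1-\omega^j|=N$,
$$
\rho_N(a)=\frac{\log(N/a)}N+\frac1N\sum_{j=0}^{N-1}f(a,2\pi j/N).
$$
The Riemann sums converge in $C^2(I)$ to the mean of $f(a,\cdot)$, which is $\rho(a)$ by \eqref{eq:mean}.
\end{proof}

\begin{lem}\label{lem:M}
We have $S[0]1=0$, and the derivative $\cM$ of $h\mapsto S[h]1$ at $h=0$ restricts to an isomorphism of $X'$.
\end{lem}

\begin{proof}
The Fourier series of $\log|1-e^{i\theta}|$ gives $S[0]1=0$ and $S[0]\cos k\theta=-\frac1{2k}\cos k\theta$. From
$$
|z_h(\theta)-z_h(\theta')|^2=(h(\theta)-h(\theta'))^2+(1+h(\theta))(1+h(\theta'))|e^{i\theta}-e^{i\theta'}|^2,
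$$
we get $\cM h=\frac12h+\frac1{4\pi}\int_\T h+S[0]h$. This is a compact perturbation of $\frac12\mathrm{Id}$. Its multipliers are $1$ for $k=0$ and $\frac12(1-\frac1k)$ for $k\geq1$, so it is injective, and hence invertible, on $X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
By Lemma~\ref{lem:rhoN}, on $I$ we have
\begin{equation}\label{eq:eps}
e^{-CN}\leq\vep\leq e^{-cN},\qquad|\partial_a\vep|\leq CN\vep.
\end{equation}
In particular, the curves $\omega^j\Gamma$ are disjoint and lie in $B_2$.\medskip

\noindent\textbf{Step 1.} \textit{Expansion of the kernel.}
The function $K_N$ is unchanged when its variables are exchanged or both conjugated. Hence
$$
\nabla_yK_N(a,a)=\nabla_{y'}K_N(a,a)=\tfrac N2\rho_N'(a)e_1.
$$
It extends holomorphically to a polydisc of radius $c/N$ about $(a,a)$ in $\mathbb C^4$, where it is bounded by $CN^2$. Put $y=a+\vep z$ and $y'=a+\vep z'$, and let $z_1,z_1'$ be the first coordinates of $z,z'$. Since $\log\vep+K_N(a,a)=0$, Taylor's formula gives
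\begin{multline}\label{eq:kernel}
\Big(\frac{\gamma(y')}{\gamma(a)}\Big)^{1/2}\sum_{j=0}^{N-1}G(y,\omega^jy')
=\Big(1-\frac{a\vep}2z_1'\Big)\log|z-z'|+\frac{N\vep}2\rho_N'(a)(z_1+z_1')\\
+E_1\log|z-z'|+E_2.
\end{multline}
On any fixed polydisc, for $N$ large, the functions $E_i(a,z,z')$ are holomorphic in the four coordinates of $(z,z')$ and satisfy $|E_i|+|\partial_aE_i|\leq N^C\vep^2$.

We expand $E_1$ and $E_2$ in monomials and integrate over $z'\in z_h(\T)$. Since $C^{2,1/2}(\T)$ is a Banach algebra, Theorem~\ref{thm:LR} shows that the last two terms in \eqref{eq:kernel} contribute a map of $(a,h)$ into $X$ whose $C^1$ norm is at most $N^C\vep^2$.\medskip

\noindent\textbf{Step 2.} \textit{The Dirichlet condition.}
Set $h=N\vep\xi$, where $\xi\in X'$ and $\|\xi\|\leq1$, and define
$$
\Phi_N(a,\xi;\psi)=\frac1{N\vep^2}\Big[\Big(\frac{\gamma}{\gamma(a)}\Big)^{1/2}(W+\psi)\Big](a+\vep z_h)\in X.
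$$
By Step~1, Lemma~\ref{lem:M}, and \eqref{eq:eps},
$$
\Phi_N=\cM\xi+\Big(\frac{\rho_N'(a)}2+\frac a{4N}\Big)\cos\theta+O(N^Ce^{-cN})+O\big(e^{CN}\|\psi\|_{C^5}\big).
$$
The errors are measured in $C^1$ with respect to $(a,\xi)$. The first is independent of $\psi$ and the second is linear in $\psi$. Thus $\Phi_N$ converges in $C^1$, uniformly for $\psi\in\cK$, to
$$
\Phi(a,\xi)=\cM\xi+\tfrac12\rho'(a)\cos\theta.
$$
We have $\Phi(a_*,0)=0$, and $D=D\Phi(a_*,0):\R\times X'\to X$ is invertible by Lemmas~\ref{lem:radial} and \ref{lem:M}. For large $N$, the map $\mathrm{Id}-D^{-1}\Phi_N$ is therefore a $\frac12$-contraction of a fixed small ball about $(a_*,0)$. Its fixed point tends to $(a_*,0)$ and is Lipschitz in $\psi$ with constant $e^{CN}$. By symmetry, $W[\psi]+\psi$ vanishes on every curve $\omega^j\Gamma$.\medskip

\noindent\textbf{Step 3.} \textit{Remaining properties.}
Suppose that $\cL\psi=0$. By the maximum principle in small domains, $W[\psi]+\psi$ vanishes inside the holes. By Schauder theory it is $C^{2,1/2}$ up to their boundaries from outside, and \eqref{eq:LW} says that its normal derivative is $1$. This proves $(i)$.

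Property $(ii)$ follows from \eqref{eq:W} and Step~2, because $G$ is smooth on $\partial B_3\times\overline{B_2}$. Finally, \eqref{eq:mean} gives
$$
\delta_N=\frac N{2\pi w}\int_\Gamma\gamma\phi_0\,d\sigma=\frac{N\vep}w\big((\gamma\phi_0)(a_*)+o(1)\big),
$$
and $(iii)$ follows.
\end{proof}

\section{Construction of the outer front}

Throughout this section, $R$ is large and $2\leq N\leq\sqrt R$. All limits are taken as $R\to\infty$, uniformly in $N$. Set $\Lambda_k=\phi_k'/\phi_k$ and
$$
\delta(R)=\frac1{Z(R)\Lambda_0(R)-Z'(R)},\qquad W_R=\delta(R)Z.
$$
By \eqref{eq:asym}, $R^2\delta(R)\to1$. The amplitude $\delta(R)$ is chosen so that
$$
V_R:=W_R-\frac{W_R(R)}{\phi_0(R)}\phi_0\quad\text{ satisfies }\quad V_R(R)=0,\quad V_R'(R)=-1.
$$
Let $Y$ be the space of symmetric $C^{12}$ functions on $\{|r-R|\leq1\}$. For a small symmetric $\eta\in H^{7/2}(\T)$, let $D_\eta=\{r<R+\eta(\theta)\}$, with outer unit normal $\nu$.

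\begin{thm}\label{thm:outer}
There is an absolute constant $m$ such that, for $R$ large, the following holds. There are $\ell\in N\mathbb N$, $x_0>0$, and a map $(x,W)\mapsto(\eta,\Psi,g)$, defined for $|x|\leq x_0$ and $\|W-W_R\|_Y\leq R^{-m}$, such that:
\begin{enumerate}[$(i)$]
\item The functions $\eta$ and $\Psi\in C^2(\overline{D_\eta})$ are symmetric, $\|\eta\|_{C^2}\leq1/R$, $g\in\R$, and
$$
\begin{cases}
\cL\Psi=0&\text{ in } D_\eta,\\
W+\Psi=0,\quad-\partial_\nu(W+\Psi)=1+g\cos\ell\theta&\text{ on }\partial D_\eta.
\end{cases}
$$
\item The map $(x,W)\mapsto\Psi|_{B_3}\in C^5(\overline{B_3})$ has supremum norm and Lipschitz constant at most $e^{-R^2/5}$.
\item The function $g$ is continuous, and $g(x_0,W_1)\,g(-x_0,W_2)<0$ for all admissible $W_1,W_2$.
\end{enumerate}
\end{thm}

\subsection{Polynomial estimates}
We first impose the Dirichlet condition only.

\begin{lem}\label{lem:poly}
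If $\|\eta\|_{H^{7/2}}\leq R^{-C}$ and $\|W-W_R\|_Y\leq1$, there is a symmetric solution $\Psi\in C^2(\overline{D_\eta})$ of $\cL\Psi=0$ with $\Psi=-W$ on $\partial D_\eta$. The map
$$
F(\eta,W):=-\partial_\nu(W+\Psi)\big|_{r=R+\eta(\theta)}-1\in H^{5/2}(\T)
$$
has $C^4$ norm at most $R^C$. The map $(\eta,W)\mapsto\Psi|_{B_3}\in C^5(\overline{B_3})$ has $C^1$ norm at most $R^Ce^{-(R-1)^2/4}$.
\end{lem}

\begin{proof}
Let $\mathcal Y$ be the space of symmetric functions in $H^2(B_R)\subset L^\infty(B_R)$ supported in $\{r\geq R-1\}$. The principal Dirichlet eigenvalue of $\cL$ in $B_R$ tends to $1$. By Lemma~\ref{lem:spectrum}, for $f\in\mathcal Y$ there is a unique symmetric solution $v=\cL^{-1}f$ with zero boundary values, and
$$
\|v\|_{L^2(\gamma)}\leq2\|f\|_{L^2(\gamma)}\leq Ce^{-(R-1)^2/4}\|f\|_\infty.
$$
Interior estimates give a bound of the same form in $C^5(\overline{B_3})$. Comparison in $\{3<r<R\}$ then yields $|v|\leq CR^2\|f\|_\infty$. Applying elliptic estimates at scale $1/R$, we obtain
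\begin{equation}\label{eq:inverse}
\|\cL^{-1}f\|_{H^4(B_R)}+e^{(R-1)^2/4}\|\cL^{-1}f\|_{C^5(\overline{B_3})}\leq R^C\|f\|_{H^2}.
\end{equation}

Let $\cE:H^{7/2}(\T)\to H^4(B_R)$ be a right inverse of the trace that preserves symmetry, has norm at most $R^C$, and produces functions supported in $\{r\geq R-1\}$. We map $B_R$ onto $D_\eta$ by $(r,\theta)\mapsto(r+\cE\eta,\theta)$. The operator $\cL$ pulls back to $\cL+\mathcal B_\eta$, where the coefficients of $\mathcal B_\eta$ are supported in $\{r\geq R-1\}$ and are analytic functions of $\cE\eta$ and its first two derivatives. Since $H^2$ is an algebra, $\mathcal B_\eta$ maps symmetric $H^4$ functions to $\mathcal Y$, depends holomorphically on $\eta$ in a complex ball of radius $R^{-C}$, and has norm at most $R^C\|\eta\|_{H^{7/2}}$.

Write the pullback of $\Psi$ as $\cE\varphi+\cL^{-1}f$, with $\varphi(\theta)=-W(R+\eta(\theta),\theta)$. The equation becomes
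$$
f+\mathcal B_\eta\cL^{-1}f=-(\cL+\mathcal B_\eta)\cE\varphi\quad\text{ in }\mathcal Y.
$$
After increasing $C$, we solve it by a Neumann series. Cauchy's estimates bound the derivatives of the solution operator with respect to $\eta$ by powers of $R$. Since $W\in C^{12}$, the traces of $W$ and $\nabla W$ on $\partial D_\eta$ are $C^4$ functions of $(\eta,W)$ with values in $H^{7/2}$, again with polynomial bounds. The lemma follows from \eqref{eq:inverse}, the trace theorem, and the embedding $H^4\subset C^2$.
\end{proof}

\subsection{The linearized problem}
We have $F(0,W_R)=0$. Since $V_R'(R)=-1$, the first variation of $\Psi$ in the direction $\eta=\cos k\theta$ is $\phi_k(r)\cos k\theta/\phi_k(R)$. The equation gives $V_R''(R)=-(R-1/R)$, and hence
$$
D_\eta F(0,W_R)\cos k\theta=d_k(R)\cos k\theta,\qquad d_k(r):=r-\frac1r-\Lambda_k(r).
$$
When no argument is shown in the following statement, $d_k$ and its derivatives are evaluated at $R$.

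\begin{lem}\label{lem:multipliers}
The multipliers have the following properties:
\begin{enumerate}[$(i)$]
\item Uniformly for $k=0$ and $2\leq k\leq4R$,
$$
Rd_k=2-k^2/R^2+o(1),\qquad d_k'=o(1),\qquad d_k''=o(R).
$$
\item Let $\ell$ minimize $|d_k|$ among the positive multiples of $N$. Then $\ell/R\to\sqrt2$, and
$$
|d_k|\geq R^{-5}(1+k)\quad\text{ for all } k\in\{0,N,2N,\dots\}\setminus\{\ell\}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
The equation for $\phi_k$ is equivalent to
\begin{equation}\label{eq:riccati}
d_k'+\Lambda_kd_k=2+\frac{1-k^2}{r^2}.
\end{equation}
For $k\geq2$, \eqref{eq:euler} gives
\begin{equation}\label{eq:Lambda}
k/r+r/6\leq\Lambda_k(r)\leq k/r+r.
\end{equation}
Let $2\leq k\leq4R$. On $[R/8,R]$ we have $|d_k|\leq CR$ and $\Lambda_k\geq cR$, and the right side of \eqref{eq:riccati} is bounded. Integrating \eqref{eq:riccati} as a linear equation, we find $d_k=O(1/R)$ on $[R/4,R]$. Thus $\Lambda_k=r+O(1/R)$ there, and a second integration gives the first formula in $(i)$. For $k=0$, that formula is contained in \eqref{eq:asym}. The other two follow from \eqref{eq:riccati} and its derivative.

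For $k\geq2$, the difference $e_k=d_k-d_{k+1}$ solves
$$
e_k'+\Big(r-\frac1r-d_k-d_{k+1}\Big)e_k=\frac{2k+1}{r^2}.
$$
It is asymptotic to $1/r$ near $r=0$, so it is always positive. If $k+1\leq4R$, the coefficient of $e_k$ is at most $2R$ on $[R-1,R]$, and therefore
\begin{equation}\label{eq:gap}
e_k(R)\geq ckR^{-3}.
\end{equation}
In particular, $d_k(R)$ decreases in $k\geq2$, and $d_k(R)\leq R-k/R$ by \eqref{eq:Lambda}. Hence $\ell$ exists. Since $N=o(R)$, part $(i)$ shows that $\ell/R\to\sqrt2$. For every other positive multiple $k$ of $N$, monotonicity and \eqref{eq:gap} give
$$
2|d_k(R)|\geq|d_k(R)-d_\ell(R)|\geq cR^{-2}.
$$
This proves $(ii)$ for $0<k\leq2R^2$. For larger $k$ we have $|d_k(R)|\geq k/(2R)$, and the case $k=0$ follows from $(i)$.
\end{proof}

\subsection{The resonant mode}
Write $\eta=x\cos\ell\theta+\zeta$, with $\zeta$ symmetric and orthogonal to $\cos\ell\theta$. On the orthogonal complement of $\cos\ell\theta$, the operator $D_\eta F(0,W_R):H^{7/2}\to H^{5/2}$ has an inverse of norm at most $CR^5$. We apply the contraction principle and differentiate implicitly, using the bounds in Lemma~\ref{lem:poly}. This yields an absolute constant $C_1$ and maps $\zeta(x,W)$, $g(x,W)$, defined for
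$$
|x|+\|W-W_R\|_Y\leq R^{-C_1},
$$
which vanish at $(0,W_R)$, have $C^4$ norm at most $R^{C_1}$, and satisfy
\begin{equation}\label{eq:reduced}
F(\eta,W)=g(x,W)\cos\ell\theta,\qquad\|\eta\|_{C^2}\leq1/R.
\end{equation}

\begin{lem}[Cubic coefficient]\label{lem:cubic}
We have
$$
g(x,W_R)=d_\ell(R)\,x+g_3x^3+O(R^{C_1}x^4),\qquad g_3=-R/6+o(R).
$$
\end{lem}

\begin{proof}
\noindent\textbf{Step 1.} \textit{Moment identities.}
Let $V=W_R+\Psi$ and $\varphi=\phi_k(r)\cos k\theta$, with $k\in\{0,N,2N,\dots\}$. By Green's formula, the flux of $\gamma(\varphi\nabla V-V\nabla\varphi)$ through $\partial D_\eta$ equals its flux through $\partial B_1$. The function $\Psi$ contributes nothing to the latter, because it solves the equation in $B_1$. So the flux does not depend on $\eta$. On $\partial D_\eta$ we have $V=0$ and $-\partial_\nu V=1+g\cos\ell\theta$. Comparing with $\eta=0$, we obtain
\begin{equation}\label{eq:moment}
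\int_0^{2\pi}\big[(1+g\cos\ell\theta)\,P_k(\eta)\,J-1\big]\cos k\theta\,d\theta=0,
\end{equation}
where
$$
J=\Big(1+\frac{\eta_\theta^2}{(R+\eta)^2}\Big)^{1/2},\qquad
P_k(t)=\frac{(r\gamma\phi_k)(R+t)}{(r\gamma\phi_k)(R)}=\exp\Big(-\int_R^{R+t}d_k(r)\,dr\Big).
$$
From now on $d_k$ stands for $d_k(R)$. We expand $P_k(t)=1-d_kt+b_kt^2+c_kt^3+\cdots$. By Lemma~\ref{lem:multipliers},
\begin{equation}\label{eq:coeff}
\begin{gathered}
Rd_0\to2,\qquad Rd_\ell\to0,\qquad Rd_{2\ell}\to-6,\qquad\kappa:=\ell^2/R^2\to2,\\
b_k=o(1),\quad c_k=o(R)\quad\text{ for } k\in\{0,\ell,2\ell\}.
\end{gathered}
\end{equation}
Since the linearization is diagonal, the Taylor expansions at $x=0$ have the form
$$
\eta=x\cos\ell\theta+x^2\eta_2+x^3\eta_3+\cdots,\qquad g=d_\ell x+g_2x^2+g_3x^3+\cdots,
$$
with $\eta_2,\eta_3$ orthogonal to $\cos\ell\theta$. Consequently,
$$
J=1+\frac\kappa2x^2\sin^2\ell\theta-x^3\Big(\frac\ell{R^2}\sin\ell\theta\,\partial_\theta\eta_2+\frac\kappa R\sin^2\ell\theta\cos\ell\theta\Big)+\cdots.
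$$

\noindent\textbf{Step 2.} \textit{Second order.}
The coefficient of $x^2$ in \eqref{eq:moment} is
$$
\int_0^{2\pi}\Big[g_2\cos\ell\theta-d_k\eta_2+(b_k-d_\ell d_k)\cos^2\ell\theta+\frac\kappa2\sin^2\ell\theta\Big]\cos k\theta\,d\theta=0.
$$
Taking $k=\ell$ gives $g_2=0$. The other values of $k$ give $\eta_2=\alpha+\beta\cos2\ell\theta$, where
$$
d_0\alpha=\kappa/4+o(1),\qquad d_{2\ell}\beta=-\kappa/4+o(1).
$$
By \eqref{eq:coeff}, $\alpha=R/4+o(R)$ and $\beta=R/12+o(R)$.\medskip

\noindent\textbf{Step 3.} \textit{Third order.}
Take $k=\ell$. In each of the three factors in \eqref{eq:moment}, the coefficient of $x$ is $o(1)$ and that of $x^2$ is $O(1)$. Their cross products thus contribute $o(1)$ at order $x^3$. The coefficient of $x^3$ in $P_\ell(\eta)$ is
$$
-d_\ell\eta_3+2b_\ell\eta_2\cos\ell\theta+c_\ell\cos^3\ell\theta.
$$
Its first term is orthogonal to $\cos\ell\theta$, and the others are $o(R)$. The coefficient of $x^3$ in $J$ is
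$$
2\kappa\beta\sin\ell\theta\sin2\ell\theta+O(1/R)=\kappa\beta(\cos\ell\theta-\cos3\ell\theta)+O(1/R).
$$
We conclude that $g_3=-\kappa\beta+o(R)=-R/6+o(R)$. The remainder is controlled by the $C^4$ bound for $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Let $\tau=R^{-C_1-1}$ and $m=4(C_1+1)$, so that $R^{-m}=\tau^4$. The odd polynomial $Q(x)=d_\ell(R)x+g_3x^3$ satisfies $Q(2\tau)-2Q(\tau)=6g_3\tau^3$. We can therefore choose $x_0\in\{\tau,2\tau\}$ with
$$
|Q(x_0)|\geq2|g_3|\tau^3\geq R\tau^3/4.
$$
For $\|W-W_R\|_Y\leq\tau^4$, Lemma~\ref{lem:cubic} gives
$$
|g(\pm x_0,W)\mp Q(x_0)|\leq CR^{C_1}\tau^4=C\tau^3/R.
$$
Thus $g(\pm x_0,W)$ has the sign of $\pm Q(x_0)$, which proves $(iii)$. Property $(i)$ is \eqref{eq:reduced}. Property $(ii)$ follows from Lemma~\ref{lem:poly} and the polynomial bounds for the derivatives of $\eta$, since $R^Ce^{-(R-1)^2/4}\leq e^{-R^2/5}$ for large $R$.
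\end{proof}

\section{Self-shrinkers in the plane}

It remains to match the two constructions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\noindent\textbf{Step 1.} \textit{Choice of the radius.}
The function $\delta(R)$ is continuous and asymptotic to $R^{-2}$. For large $N$ we can thus choose $R=R_N\to\infty$ with $\delta(R)=\delta_N$. By Theorem~\ref{thm:holes}$(iii)$, $N^{-1}\log R\to\rho_*/2$. In particular $N\leq\sqrt R$, and $W_R$ is the angular mean of $W[0]$ for $r\geq2$.

Apply Lemma~\ref{lem:far} to $W[0]$ and to multiples of $W[\psi_1]-W[\psi_2]$, and then use interior estimates at scale $1/R$. Since $R\leq e^{CN}$, we obtain, for $\psi,\psi_1,\psi_2\in\cK$,
\begin{align}
\|W[\psi_1]-W[\psi_2]\|_Y&\leq e^{CN}\|\psi_1-\psi_2\|_{C^5},\label{eq:lip}\\
\|W[\psi]-W_R\|_Y&\leq e^{CN}\big(e^{-N^2}+R^{-N/2}+N^{-N/4}\big)\leq R^{-m},\label{eq:close}
\end{align}
provided $N$ is large.\medskip

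\noindent\textbf{Step 2.} \textit{Fixed point.}
By \eqref{eq:close}, Theorem~\ref{thm:outer} applies to $W[\psi]$. For $|x|\leq x_0$ and $\psi\in\cK$, define
$$
T_x\psi=\Psi(x,W[\psi])\big|_{B_3}.
$$
Since $R\geq e^{cN}$, Theorem~\ref{thm:outer}$(ii)$ and \eqref{eq:lip} show that $T_x$ is a $\frac12$-contraction of $\cK$. Its fixed point $\psi_x$ depends continuously on $x$. By Theorem~\ref{thm:outer}$(iii)$, the continuous function $x\mapsto g(x,W[\psi_x])$ has opposite signs at $\pm x_0$. Fix one of its zeros $x$, and let $\eta$ and $\Psi$ be the corresponding functions.

Let $\Omega_N$ be $D_\eta$ with the $N$ closed holes removed, and set $U_N=W[\psi_x]+\Psi$. Then $\cL U_N=0$ in $\Omega_N$. On $B_3$ we have $\Psi=\psi_x$, and in particular $\cL\psi_x=0$. By Theorems~\ref{thm:holes}$(i)$ and \ref{thm:outer}$(i)$, $U_N\in C^2(\overline{\Omega_N})$ vanishes on $\partial\Omega_N$, and its inner normal derivative there is $1$.\medskip

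\noindent\textbf{Step 3.} \textit{Positivity and regularity.}
By Lemma~\ref{lem:spectrum}, $U_N$ does not vanish in $\Omega_N$. It is positive near the boundary, so it solves \eqref{eq:profile}. The boundary is analytic by Theorem~\ref{thm:KN}. The asymptotics in $(ii)$ and $(iii)$ follow from Theorem~\ref{thm:holes}, Lemma~\ref{lem:rhoN}, and Step~1.

For the exterior solution, take $U=W[0]$ outside the holes corresponding to $\psi=0$. By Lemma~\ref{lem:far} and interior estimates, $U$ and its derivatives grow at most polynomially. Thus $U\in H_0^1(\Omega,\gamma)$, and the same argument applies.

In both cases, $\operatorname{div}(\gamma\nabla\partial_eU)=0$ in $\Omega$ for every unit vector $e$, and $\partial_eU\leq1$ on $\partial\Omega$. Testing with $(\partial_eU-1)^+$ shows that $|\nabla U|\leq1$.
\end{proof}

\begin{rem}
The flow generated by $U_N$ has a Type~I singularity in the sense of \cite{LMZ} and is its own tangent flow. Its Gaussian density $\frac1{2\pi}\int_{\Omega_N}\gamma$ is less than $1$ and tends to $1$ as $N\to\infty$. Hence infinitely many densities occur at Type~I extinction points in the plane, and there is no gap below the density of the double plane $|y_1|$.
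\end{rem}

\section{Self-shrinkers in large dimensions}

Write $y=(y^1,y^2)\in\R^{p_1+1}\times\R^{p_2+1}$, and set
$$
z_i=\sqrt2\,\big(|y^i|-\sqrt{p_i}\big),\qquad\mu_i=(2p_i)^{-1/2},\qquad U(y)=v(z)/\sqrt2.
$$
Then \eqref{eq:profile} becomes a problem for a positive function $v$ in a planar domain $D$:
\begin{equation}\label{eq:tube}
\begin{cases}
\displaystyle\Delta v-\frac12\sum_{i=1}^2z_i\Big(1+\frac1{1+\mu_iz_i}\Big)\partial_iv+\frac v2=0&\text{ in } D,\\
v=0,\quad|\nabla v|=1&\text{ on }\partial D.
\end{cases}
\end{equation}
At $\mu=0$, the operator is $\mathcal A=\Delta-z\cdot\nabla+\frac12$. In polar coordinates for $z$, its regular separated solutions have radial parts
$$
\varphi_k(r)=r^kM\big(\tfrac k2-\tfrac14,k+1,\tfrac{r^2}2\big).
$$
We have $M(-\frac14,1,s)=1-\sum_{j\geq1}t_js^j$, where $t_1=\frac14$ and $0<t_{j+1}/t_j=(j-\frac14)/(j+1)^2\leq\frac15$. The sum is at most $\frac56$ at $s=2$, while its first two terms exceed $1$ at $s=\frac{14}5$. So $\varphi_0$ has a single positive zero $r_1$, and
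\begin{equation}\label{eq:r1}
4<r_1^2<28/5.
\end{equation}
Let $v_0$ be the multiple of $\varphi_0$ with $v_0'(r_1)=-1$. It solves \eqref{eq:tube} for $\mu=0$ in $D=B_{r_1}$. Set $b=r_1-1/r_1=-v_0''(r_1)$.

\begin{lem}[Non-degeneracy]\label{lem:robin}
If $f\in C^2(\overline{B_{r_1}})$ satisfies $\mathcal Af=0$ in $B_{r_1}$ and $\partial_rf=bf$ on $\partial B_{r_1}$, then $f=0$.
\end{lem}

\begin{proof}
By separation of variables, it suffices to show that $\varphi_k'(r_1)\neq b\varphi_k(r_1)$ for every $k\geq0$. For $k=0$ this holds because $r_1$ is a simple zero of $\varphi_0$.

For $k=1$, the positive function $\chi=-v_0'$ satisfies $\mathcal A(\chi\cos\theta)=\chi\cos\theta$ and $\chi'(r_1)=b\chi(r_1)$. By Green's formula,
$$
\big(r\gamma\chi\,(b\varphi_1-\varphi_1')\big)(r_1)=\int_0^{r_1}\chi\varphi_1\gamma\,r\,dr>0.
$$
For $k=2$, comparing power series shows that $\varphi_2$ is a nonzero multiple of $\chi_2=v_0+4v_0'/r$. By \eqref{eq:r1},
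$$
\chi_2'(r_1)-b\chi_2(r_1)=4/r_1^2-1\neq0.
$$
For $k\geq3$, \eqref{eq:euler} gives $\varphi_k'/\varphi_k\geq k/r+5r/16$. Using \eqref{eq:r1} again,
\[
r_1\Big(\frac{\varphi_k'(r_1)}{\varphi_k(r_1)}-b\Big)\geq4-\frac{11}{16}r_1^2>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Let $\sigma(r)$ be a smooth cut-off that equals $1$ near $r_1$ and $0$ near the origin. We pull \eqref{eq:tube} back from $D=\{r<r_1+\eta(\theta)\}$ to $B_{r_1}$ by $(r,\theta)\mapsto(r+\sigma\eta,\theta)$. The unknowns are $\eta\in C^{2,1/2}(\T)$ and a function $\tilde v\in C^{2,1/2}(\overline{B_{r_1}})$ vanishing on the boundary. The equation and the condition $|\nabla v|-1=0$ define a smooth map of $(\tilde v,\eta,\mu)$ into $C^{1/2}(\overline{B_{r_1}})\times C^{1,1/2}(\T)$, which vanishes at $(v_0,0,0)$. Its derivative there in the direction $(\dot v,\dot\eta,0)$ is
$$
\big(\mathcal Af,\ (bf-\partial_rf)|_{\partial B_{r_1}}\big),\qquad f=\dot v-v_0'\sigma\dot\eta.
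$$
Since $f=\dot\eta$ on the boundary, the map $(\dot v,\dot\eta)\mapsto f$ is an isomorphism onto $C^{2,1/2}(\overline{B_{r_1}})$. The Robin problem is Fredholm of index zero, and it is injective by Lemma~\ref{lem:robin}. The implicit function theorem therefore solves \eqref{eq:tube} for all small $\mu$, that is, for all $p_1,p_2\geq p_0$. The solution is positive in $D$, because $\tilde v$ vanishes on the boundary and is $C^1$ close to $v_0$.

After increasing $p_0$, we have $|y^1|,|y^2|>0$ whenever $z\in\overline D$. Thus $\Omega=\{y:z\in D\}$ is bounded, and $\partial\Omega$ is diffeomorphic to $S^{p_1}\times S^{p_2}\times S^1$. It is analytic by Theorem~\ref{thm:KN}.
\end{proof}

\end{document}
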